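# A short proof of Barja's slope inequalities for fibred threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barja proved that a threefold fibred over a curve by surfaces of general type has slope at least $9-O(1/p_g)$ unless the fibre carries a special pencil. He also gave explicit bounds in the exceptional cases. When the canonical image of the fibre is a surface, we derive all his bounds from one inequality, proved by averaging the rows of a $3\times3$ table. This improves the bounds for rational subpencils. The same method treats fibres whose canonical system is composed with a pencil, where we correct an off-by-one error in the original argument.

## 1. Introduction

We work over $\mathbb C$. Let $T$ be a normal projective threefold with canonical singularities. Let $f:T\to B$ be a fibration onto a smooth curve such that $K_T$ is $f$-nef. Assume that the general fibre $F$ is of general type with $p=p_g(F)\ge3$. Put
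$$K=K_{T/B},\qquad \mathcal E=f_*\omega_{T/B},\qquad \Delta=\deg\mathcal E .$$

We prove inequalities $K^3\ge\lambda\Delta$. They imply $K^3\ge\lambda\chi_f$ for $\chi_f=\chi(\mathcal O_F)\chi(\mathcal O_B)-\chi(\mathcal O_T)$, because $\Delta-\chi_f=\deg R^1f_*\omega_{T/B}\ge0$ [O, Lemmas 2.4 and 2.5]. So they bound both of the slopes considered in [B].

A *subpencil* of $|K_F|$ is the Stein factorization of the map given by a subspace of $H^0(K_F)$ whose image is a curve. It is *rational* if its base is $\mathbb P^1$, and *irrational* otherwise. We denote a pencil by its general member $D$. We write $g$ and $d$ for the genus and gonality of the normalization of $D$, and put $\delta=K_F\cdot D$. For an irrational pencil, $\delta=2g-2$.

### Known results

Using Xiao's method [X], Ohno [O] proved $K^3\ge(4-8/p)\Delta$. Hu and Zhang [HZ] obtained the constant $4K_F^2/(K_F^2+4)$. Codogni, Tasin and Viviani [CTV] proved analogues in all dimensions. These results do not imply the main theorem of [B], and I know of no proof of it other than the original.

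To state that theorem compactly, put
$$\beta_3(\theta)=\frac{(9-3\theta)(3p-7)}{3p+10-6\theta},\qquad
\beta_2(\theta)=\frac{(6-2\theta)(2p-4)}{2p+5-3\theta},\qquad
\beta_2'(\theta)=\frac{(6-2\theta)(2p-4)}{2p+5-7\theta}.$$
For a pencil $Q$ of gonality $d\le4$, define $\lambda(Q)$ by the following table. Its entries are the numbers $\lambda^p_r(Q)$ of [B], each written as a single fraction.

| $d$ | $Q$ irrational | $Q$ rational | $Q$ rational, smaller $\delta$ |
|---|---|---|---|
| 4 | $\beta_3\big(\frac1{4g-9}\big)$ | $\beta_3\big(\frac1{\delta-5}\big)$ if $\delta\ge7$ | $\frac{8(3p-7)}{3p+10}$ |
| 3 | $\beta_3\big(\frac3{4g-7}\big)$ | $\beta_3\big(\frac3{\delta-3}\big)$ if $\delta\ge7$ | $\frac{6(3p-7)}{3p+10}$ |
| 2 | $\beta_2'\big(\frac1{2g-3}\big)$ | $\beta_2\big(\frac2{\delta-2}\big)$ if $\delta\ge4$ | $\frac{4(2p-4)}{2p+5}$ |

**Barja's theorem** ([B, Theorem 2.4], summarized there as Theorem 0.3). *The inequality $K^3\ge\lambda\Delta$ holds in each of the following cases.*

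- **(i)** *$|K_F|$ is not composed with a pencil and has no subpencil of gonality at most $4$. Here $\lambda=\beta_3(0)=9\big(1-\frac{17}{3p+10}\big)$.*
- **(ii)** *$|K_F|$ is composed with a pencil. Here $\lambda=4g-4$ if the pencil is irrational. If it is rational, the printed value is $\lambda=2\delta\frac p{p+1}$ (see the correction below).*
- **(iii)** *$|K_F|$ is not composed with a pencil, and has subpencils $Q$ of gonality $3$ or $4$ but no hyperelliptic one. Here $\lambda=\min_Q\lambda(Q)$.*
- **(iv)** *$|K_F|$ has hyperelliptic subpencils $Q$. Here $\lambda=\min_Q\lambda(Q)$.*

### What is proved here

**Theorem 1.** *Suppose that $|K_F|$ is not composed with a pencil. Then $|K_F|$ has a subpencil $D$, with invariants $d\le\delta$, for which the following holds. Choose $\theta\in[0,1]$ and one of the cases below whose hypothesis is satisfied.*

| case | hypothesis | $a$ | $b$ | $c$ |
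|---|---|---|---|---|
| (A) | no hyperelliptic subpencil | $3$ | $7$ | $17-6\theta$ |
| (B) | none | $2$ | $4$ | $9-3\theta$ |
| (C) | $F$ has an irrational hyperelliptic pencil, and either $D$ is irrational or $d\ge3$ | $2$ | $2$ | $6-4\theta$ |

*Put $s=(3-\theta)a$ and $A=ap-b$. If*
$$(1-\theta)\,2d+\theta\,2\delta\ \ge\ s, \tag{1}$$
*then*
$$K^3\ \ge\ \frac{sA}{A+c}\,\Delta .$$

**Theorem 2.** *Suppose that $|K_F|$ is composed with a pencil $D$.*

- *If $D$ is irrational, then $K^3\ge(4g-4)\Delta$.*
- *If $D$ is rational, then $K^3\ge2\delta\frac{p-1}p\Delta$.*
- *If $D$ is rational and $K_F^2\ge\delta p$, then $K^3\ge2\delta\frac p{p+1}\Delta$. The hypothesis $K_F^2\ge\delta p$ holds whenever $p\ge20$.*

These theorems give (i), (iii), (iv) and the irrational case of (ii) in full. For rational subpencils Theorem 1 is stronger than [B], since it allows $2\delta$ in place of $\delta$ in the table. For example, take a base point free rational pencil of genus $3$. As $p\to\infty$, the bound rises from $6$ to $36/5$ in the trigonal case, and from $4$ to $16/3$ in the hyperelliptic case.

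**A correction to (ii).** In the rational case, the proof in [B] uses $P\cdot K_F\ge\delta p$, where $P$ is the moving part of $|K_F|$. In fact $P\equiv(p-1)D$, so $P\cdot K_F=\delta(p-1)$. That argument therefore gives only $2\delta\frac{p-1}p$. Theorem 2 proves this constant always, and restores the printed one unless $p\le19$ and $K_F^2<\delta p$. In that bounded range the printed constant is proved neither in [B] nor here, and I do not know whether it holds.

### What makes the proof shorter

The framework is still Xiao's. Lemma 3 is a form of the inequality of Ohno [O] and Konno [K], and the three instances of it that we average also occur in [B]. We prove it from scratch and use no result of [B]. There are two changes.

1. We refine the Harder–Narasimhan filtration to a complete flag on the fibre. The $i$-th space then has dimension exactly $i$, and the second space always defines a pencil. This removes the degenerate cases that [B] has to track.

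2. The proof in [B] splits $\Delta$ into two partial sums. For each gonality, and for rational and irrational pencils separately, it derives inequalities between these sums and then eliminates. We instead average the coefficients before summing. After averaging, the error caused by the pencil is at most $s\le9$, however large $\delta$ is. A correction term that is needed anyway absorbs it. Hence one computation covers all gonalities and both kinds of pencil.

## 2. A telescoping sum

We use three standard positivity results.

- The bundle $\mathcal E$ is nef [F].
- The divisor $K$ is nef ([O, Theorem 1.4], applied to a crepant terminal model).
- Let $\mathcal G$ be a vector bundle on a curve, with smallest Harder–Narasimhan slope $\mu$. Then $\mathcal O_{\mathbb P(\mathcal G)}(1)-\mu\cdot(\text{fibre})$ is nef [M].

The Harder–Narasimhan filtration of $\mathcal E$ induces a filtration of its general fibre $H^0(K_F)$. Refine this to a complete flag
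$$V_1\subset V_2\subset\dots\subset V_p=H^0(K_F),\qquad\dim V_i=i .$$
Take a resolution $S\to F$ on which the moving part $P_i$ of each $|V_i|$ is base point free. Let $P_{p+1}$ be the pullback of $K_F$. All the $P_i$ are nef, and up to linear equivalence
$$0=P_1\le P_2\le\dots\le P_{p+1}\le K_S .$$
Thus $P_iP_j$ is nondecreasing in each index. For $1\le i\le p$ and $1\le j\le k\le p+1$, put
$$u_i(j,k)=\begin{cases}P_jP_k& i<j,\\ (P_i+P_{i+1})P_k& j\le i<k,\\ P_i^2+P_iP_{i+1}+P_{i+1}^2& k\le i.\end{cases}$$

**Lemma 3.** *Suppose that weights $w_{jk}\ge0$ satisfy $\sum_{j,k}w_{jk}\,u_i(j,k)\ge s\,i$ for $i=1,\dots,p$. Then $\big(\sum w_{jk}\big)K^3\ge s\Delta$.*

*Proof.* Let $\mathcal G_i$ be the smallest term of rank at least $i$ in the Harder–Narasimhan filtration, and let $\mu_i$ be its smallest slope. Set $\mu_{p+1}=0$. Then $\mu_1\ge\dots\ge\mu_{p+1}$, and
$$\Delta=\sum_{i=1}^p\mu_i=\sum_{i=1}^p i\,(\mu_i-\mu_{i+1}). \tag{2}$$

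Choose a resolution $\pi:X\to T$ on which the image of each evaluation map $(f\pi)^*\mathcal G_i\to\omega_{X/B}$ is a line bundle $M_i$. Then $M_1\le\dots\le M_p\le\pi^*K$. Let $F'$ be the fibre of $X\to B$ over $F$. We may assume that $S$ dominates $F'$.

Put $N_i=M_i-\mu_iF'$ for $i\le p$, and $N_{p+1}=\pi^*K$. These classes are nef: for $i\le p$, the class $N_i$ is pulled back from the nef class on $\mathbb P(\mathcal G_i)$ above. Moreover,
$$N_{i+1}-N_i\equiv(\mu_i-\mu_{i+1})F'+(\text{effective}),\qquad N_i|_S\ge P_i .$$
The second relation holds because $V_i$ lies in the fibre of $\mathcal G_i$. Consequently, for all $l,l'$,
$$(N_{i+1}-N_i)\,N_lN_{l'}\ \ge\ (\mu_i-\mu_{i+1})\,P_lP_{l'}. \tag{3}$$

Fix $j\le k$ and let $\Phi_i=N_i\,N_{\max(i,j)}\,N_{\max(i,k)}$. Then $\Phi_1\ge0$ and $\Phi_{p+1}=K^3$. Applying (3) to one factor at a time gives $\Phi_{i+1}-\Phi_i\ge(\mu_i-\mu_{i+1})\,u_i(j,k)$. Hence
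$$K^3\ge\sum_{i=1}^p(\mu_i-\mu_{i+1})\,u_i(j,k).$$
Multiply by $w_{jk}$, add, and use (2). ∎

## 3. The flag on the fibre

Let $D\subset S$ be the general member of the subpencil defined by $V_2$. Let $m$ be the least index with $P_m^2>0$, so that $3\le m\le p+1$.

For $2\le i<m$, the system $|V_i|$ is composed with $D$. So $P_i$ is the pullback of a line bundle with at least $i$ sections on the base of the pencil. Therefore
$$P_i\equiv n_iD\quad(i<m),\qquad n_i\ge i-1,\qquad n_i\ge i\ \text{ if $D$ is irrational and } i\ge2. \tag{4}$$
In particular, for every nef class $L$ and every $1\le i<m$,
$$(P_i+P_{i+1})L\ \ge\ \begin{cases}2(i-1)\,DL&\text{always},\\ 2i\,DL&\text{if $D$ is irrational.}\end{cases} \tag{5}$$
For $i=1$ in the irrational case, this uses $n_2\ge2$.

If $m\le p$, the free system $|P_m|$ does not contract $D$. Hence
$$d\le P_mD\le P_{p+1}D=\delta. \tag{6}$$

For $i\ge m$ we use the classical estimates of Noether and Castelnuovo (cf. [Be, §5]).

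**Lemma 4.** *In each case of Theorem 1, $P_i^2\ge ai-b$ for $m\le i\le p$.*

*Proof.* The system $|V_i|$ maps $S$ with some degree $n$ onto a nondegenerate surface $\Sigma\subset\mathbb P^{i-1}$, and $P_i^2=n\deg\Sigma$. We have $\deg\Sigma\ge i-2$, with equality only if $\Sigma$ is rational. So $P_i^2\ge3i-6$ if $n\ge3$, and $P_i^2\ge2i-4$ if $n=2$.

Suppose $n=1$. A general hyperplane section of $\Sigma$ is a nondegenerate curve of degree $P_i^2$ in $\mathbb P^{i-2}$. Its geometric genus is $1+\frac12(P_i^2+K_SP_i)>P_i^2$. By Castelnuovo's bound, a nondegenerate curve in $\mathbb P^l$ whose genus exceeds its degree has degree at least $3l-1$. Thus $P_i^2\ge3i-7\ge2i-4$. This proves (B).

If $P_i^2<3i-7$, then $n=2$ and $2\deg\Sigma\le3i-8$. Such a surface $\Sigma$ is ruled, and a pencil of rational curves on it pulls back to a hyperelliptic pencil on $F$. The Appendix checks that this can be chosen to be a subpencil of $|K_F|$. This proves (A).

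In case (C), the map to $\Sigma$ factors through the fibrewise hyperelliptic involution of the irrational pencil, by adjunction. The quotient by this involution is an irrational surface. So either $n=2$ and $\deg\Sigma\ge i-1$, or $n\ge4$. In both cases $P_i^2\ge2i-2$, since $i\ge3$. ∎

## 4. Proof of Theorem 1

Here $m\le p$. For $m\le i<p$, put $y=ai-b>0$. Lemma 4 and the Hodge index theorem give $(P_iP_{i+1})^2\ge y(y+a)>y^2$, so $P_iP_{i+1}\ge y+1$. Together with (5), (6) and Lemma 4, this gives the following lower bounds.

| | weight | $i<m$ | $m\le i<p$ | $i=p$ |
|---|---|---|---|---|
| $u_i(1,m)$ | $1-\theta$ | $2d(i-1)$ | $3y+a+1$ | $3A$ |
| $u_i(1,p+1)$ | $\theta$ | $2\delta(i-1)$ | $2y+a$ | $2A$ |
| $u_i(p,p)$ | $c/A$ | $A$ | $A$ | $3A$ |

The weights add up to $(A+c)/A$. By Lemma 3, it suffices to show that the weighted sum in each column is at least $si$. Using (1) for the first column, the three sums minus $si$ are at least
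$$c-s,\qquad c-(3-\theta)b+a+1-\theta,\qquad 3(c-b).$$
In case (A) these numbers are $8-3\theta$, $0$ and $30-18\theta$. In case (B) they are $3-\theta$, $0$ and $15-9\theta$. All are nonnegative.

In case (C) the last two numbers are $3-3\theta$ and $12-12\theta$, so only the first column remains. If $D$ is irrational, (5) replaces $i-1$ by $i$ there, which suffices. Otherwise $\delta\ge d\ge3$. The weighted sum is then at least $6(i-1)+c=6i-4\theta\ge si$ for $i\ge2$. For $i=1$ it is at least $3+c\ge s$, because $n_2\ge1$. ∎

## 5. Proof of Theorem 2

Here $m=p+1$. If $D$ is irrational, (5) gives $u_i(1,p+1)\ge2\delta i$ for all $i$. Lemma 3 then gives $K^3\ge2\delta\Delta=(4g-4)\Delta$.

Let $D$ be rational. By (4) we have $K_F^2\ge(p-1)\delta$ and the following lower bounds.

| | $i<p$ | $i=p$ |
|---|---|---|
| $u_i(1,p+1)$ | $(2i-1)\delta$ | $(p-1)\delta+K_F^2$ |
| $u_i(p,p+1)$ | $(p-1)\delta$ | $2(p-1)\delta$ |
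| $u_i(p+1,p+1)$ | $K_F^2$ | $K_F^2$ |

The first row plus $\frac1{p-1}$ times the second is at least $2\delta i$. If $K_F^2\ge\delta p$, so is the first row plus $\frac1p$ times the third. Lemma 3 gives both inequalities.

Finally, let $p\ge20$, and replace $F$ by its minimal resolution. Write $K_F\equiv(p-1)D+Z$ with $Z$ effective. The Bogomolov–Miyaoka–Yau inequality gives $(p-1)\delta\le K_F^2\le9(p+1)$, so $\delta\le9$. Since $\delta\ge(p-1)D^2$, we get $D^2=0$ and $ZD=\delta$.

Let $\Gamma$ be a component of $Z$ of multiplicity $\nu$, with $t=D\Gamma>0$. Then $\nu t\le9$. We have $K_F\Gamma\ge19t+\nu\Gamma^2$ and $\Gamma^2\ge-2-K_F\Gamma$. If $K_F\Gamma\le t-1$, these give
$$19t\le(1+\nu)(t-1)+2\nu\le t+17,$$
which is absurd. So $K_F\Gamma\ge D\Gamma$ for every component of $Z$. Hence $K_FZ\ge\delta$ and $K_F^2\ge\delta p$. ∎

## 6. Reading off Barja's bounds

Part (ii), corrected as in §1, is Theorem 2.

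The constant in Theorem 1 equals $\beta_3(\theta)$ in case (A) and $\beta_2(\theta)$ in case (B). In case (C) it is at least $\beta_2'(\theta)$, because $2p-2>2p-4$ and $6-4\theta\le9-7\theta$.

Let $\theta_Q\in[0,1]$ be the argument appearing in the definition of $\lambda(Q)$. The entries in the last column of that table are at most $\beta_3(\frac13)$, $\beta_3(1)$ and $\beta_2(1)$. For them, set $\theta_Q=\frac13,1,1$ respectively.

Suppose first that $|K_F|$ is not composed with a pencil, and let $D$ be as in Theorem 1. Take $a=3$ for (i) and (iii), and $a=2$ for (iv). In (iv), use case (B) for rational $Q$ and case (C) for irrational $Q$.

- If $2d\ge3a$, then (1) holds for every $\theta$. Take $\theta=0$ in (i). In (iii) and (iv), take $\theta=\theta_Q$ for any of the pencils $Q$.
- If $2d<3a$, we are in (iii) or (iv), and $D$ is itself one of the pencils $Q$. For $d=4,3,2$ respectively, condition (1) reads
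$$\theta\ge\frac1{2\delta-5},\qquad\theta\ge\frac3{2\delta-3},\qquad\theta\ge\frac2{2\delta-2}.$$
The value $\theta=\theta_D$ satisfies it, since $\delta\ge d$, and since $2\delta=4g-4$ when $D$ is irrational.

It remains to treat (iv) when $|K_F|$ is composed with a pencil $Q$. Then $\delta\ge2$, and Theorem 2 applies. If $Q$ is irrational, it gives $4g-4\ge\lambda(Q)$. If $Q$ is rational, it gives $2\delta\frac{p-1}p$. This is at least $\lambda(Q)$, because $\lambda(Q)\le6\frac{p-1}p$ for $\delta\ge4$ and $\lambda(Q)\le4\frac{p-1}p$ otherwise. ∎

## Appendix. The hyperelliptic pencil is a subpencil

The proof in [B] takes for granted that a canonical subsystem mapping $F$ two-to-one onto a ruled surface yields a hyperelliptic *subpencil* of $|K_F|$. We verify this in the range needed for Lemma 4, using the adjunction method of Reid [R].

**Lemma 5.** *Let $\Sigma\subset\mathbb P^{r-1}$ be a nondegenerate surface of degree $e$, with $2e\le3r-8$. Let $H$ be the hyperplane class on a resolution $Y$ of $\Sigma$. Then some two-dimensional subspace of $H^0(Y,H)$ defines a pencil of rational curves.*

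In Lemma 4, this subspace pulls back into $H^0(P_i)\subset H^0(K_F)$. The resulting subpencil consists of double covers of rational curves. It is hyperelliptic because $F$ is of general type.

*Proof.* Since $e\ge r-2$, we have $r\ge4$. Let $C\in|H|$ be general, of genus $\gamma$. We have $h^0(H|_C)\ge r-1$ and $e<2(r-2)$, so $H|_C$ is nonspecial by Clifford's theorem. Thus $\gamma\le e-r+2$, and
$$-K_YH=e+2-2\gamma\ \ge\ 2r-2-e\ \ge\ (e+10)/3. \tag{7}$$
In particular $Y$ is birationally ruled. Let $q$ be its irregularity.

We shall find a curve $R$, either the general fibre of a ruling or the pullback of a general line under a birational morphism $Y\to\mathbb P^2$, such that $k=HR$ satisfies
$$(q+1)(k+1)<r .$$
This suffices. A sum of $q+1$ such curves imposes fewer than $r$ conditions on $|H|$, so it lies in a member of $|H|$. It also moves in a linear pencil, by Riemann–Roch on the base in the case of a ruling.

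*Case $q=0$.* Put $t=(e+9)/(3e)$. By (7), $(K_Y+tH)H<0$, so $K_Y+tH$ is not pseudoeffective. Run the $(K_Y+tH)$-minimal model program. The images of $H$ are nef, so every step is $K$-negative. The program therefore ends with a $\mathbb P^1$-bundle or with $\mathbb P^2$, and gives $R$ with $tk<-K_YR\le3$. Hence
$$k<\frac{9e}{e+9}\le\frac{e+9}4\le\frac{3r+10}8<r-1 .$$

*Case $q\ge1$.* Here $Y$ is a blow-up of a $\mathbb P^1$-bundle with fibre $R$. Let $E_l$ be the total transforms of the exceptional curves, and put $h_l=HE_l$. Then $0\le h_l\le k$, since $H$ is nef. Let $\xi$ be the rational class on the bundle with $\xi^2=0$ and $\xi R=1$. For some $x$,
$$H\equiv k\xi+xR-\sum h_lE_l,\qquad K_Y\equiv-2\xi+(2q-2)R+\sum E_l .$$
Therefore
$$e+k\,K_YH=k^2(2q-2)+\sum h_l(k-h_l)\ \ge\ k^2(2q-2).$$
With (7), this gives $(3-k)e\ge10k+6k^2(q-1)$, so $k\le2$. If $k=1$, then $e\ge3q+2$, so $r\ge2q+4$. If $k=2$, then $e\ge24q-4$, so $r\ge16q$. In both cases $(q+1)(k+1)<r$. ∎

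## References

[B] M. Á. Barja, *Lower bounds of the slope of fibred threefolds*, Internat. J. Math. 11 (2000); arXiv:math/9909073. All references to its text are to the arXiv version.

[Be] A. Beauville, *L'application canonique pour les surfaces de type général*, Invent. Math. 55 (1979).

[CTV] G. Codogni, L. Tasin, F. Viviani, *Slope inequalities for KSB-stable and K-stable families*, arXiv:2107.09553.

[F] T. Fujita, *On Kähler fiber spaces over curves*, J. Math. Soc. Japan 30 (1978).

[HZ] Y. Hu, T. Zhang, *Fibered varieties over curves with low slope and sharp bounds in dimension three*, arXiv:1803.03884.

[K] K. Konno, *A lower bound of the slope of trigonal fibrations*, Internat. J. Math. 7 (1996).

[M] Y. Miyaoka, *The Chern classes and Kodaira dimension of a minimal variety*, Adv. Stud. Pure Math. 10 (1987).

[O] K. Ohno, *Some inequalities for minimal fibrations of surfaces of general type over curves*, J. Math. Soc. Japan 44 (1992).

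[R] M. Reid, *Surfaces of small degree*, Math. Ann. 275 (1986).

[X] G. Xiao, *Fibered algebraic surfaces with low slope*, Math. Ann. 276 (1987).
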